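\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Radial energy-critical NLS outside a ball]
{A short proof of scattering for defocusing energy-critical NLS
outside a ball with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Smith and Zhang proved that radial $\dot H^1_0$ solutions of the
defocusing quintic NLS outside the unit ball of $\R^3$ are global, have
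$L^{10}_{t,x}$ norm bounded in terms of the energy, and scatter. We give a
short proof of their theorem which quotes only Hardy's inequality and the
$L^6$ Strichartz estimate on the line. It uses no frequency decomposition, no
compactness and no induction on energy. Bourgain's combinatorial argument is
replaced by integrating a Morawetz inequality over scales.
\end{abstract}

\maketitle

\section{Introduction}

Set $\Omega=\{x\in\R^3:|x|>1\}$. This paper concerns the Dirichlet problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u=|u|^4u &\text{in }\R\times\Omega,\\
u=0 &\text{on }\R\times\partial\Omega,\\
u(0)=u_0,
\end{cases}
\end{equation}
with radial data in $\dot H^1_0(\Omega)$, the completion of
$C_c^\infty(\Omega)$ in the norm $\|\nabla f\|_{L^2(\Omega)}$. The data may be
large and need not have finite mass.

On $\R^3$, the radial problem was solved by Bourgain \cite{B} using induction
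on energy; Grillakis \cite{G} gave another proof of global regularity. Tao
\cite{T} removed the induction on energy and obtained a space-time bound
exponential in a power of the energy. Colliander, Keel, Staffilani, Takaoka and
Tao \cite{CKSTT} treated general data.

For \eqref{nls}, Li, Smith and Zhang \cite{LSZ} carried the Bourgain--Tao
argument over to $\Omega$. To do so they developed, for the Dirichlet
Laplacian $\Delta_D$ on radial functions, dispersive and Strichartz estimates,
Littlewood--Paley operators with Bernstein inequalities, and an equivalence of
$L^p$ Sobolev norms. With these tools they locate a bubble of mass on most
time intervals carrying a fixed amount of $L^{10}_{t,x}$ norm. They then count
the intervals by the Morawetz inequality and a combinatorial argument quoted
from \cite{B}. Killip, Visan and Zhang \cite{KVZ} later allowed general data
and any smooth compact strictly convex obstacle, by a concentration
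compactness proof that takes the theorem of \cite{CKSTT} as an input.

We give a direct proof of the theorem of \cite{LSZ}. As in that paper,
solutions are radial by definition; see Definition \ref{def:sol}.

\begin{thm}\label{thm:main}
For every radial $u_0\in\dot H^1_0(\Omega)$, problem \eqref{nls} has exactly
one solution $u\in C(\R;\dot H^1_0(\Omega))$. For an absolute constant $C$,
\begin{equation}\label{main-bound}
\|u\|_{L^{10}_{t,x}(\R\times\Omega)}
\le\exp\bigl(C(1+\|u_0\|_{\dot H^1_0(\Omega)})^C\bigr).
\end{equation}
Furthermore, there are unique $u_\pm\in\dot H^1_0(\Omega)$ for which
\[
\|u(t)-e^{it\Delta_D}u_\pm\|_{\dot H^1_0(\Omega)}\to0
\quad\text{as }t\to\pm\infty.
\]
\end{thm}

\begin{rem}
What we estimate is the integral $\iint|u|^6|x|^{-2}\,dx\,dt$. It controls
$\iint|u|^{10}\,dx\,dt$ because $|x||u|^2$ is bounded for radial functions of
finite energy. Its integrand differs from the Morawetz density $|u|^6|x|^{-1}$
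only by a factor of $|x|$, which is why we never need to extract a bubble.
\end{rem}

The proof has three steps.

$\bullet$ The function $v=|x|u$ solves a Schr\"odinger equation on a
half-line, which we reflect to the whole line. Differentiation then commutes
with the propagator, so no harmonic analysis on $\Omega$ is required.

$\bullet$ Suppose that a time interval $I$ carries a fixed amount of the above
integral and that two reference free waves are small on $I$. Then the Morawetz
integral over $I$ is $\gtrsim|I|^{1/2}$ (Lemma \ref{lem:lower}). This comes
from a pointwise bound on the Duhamel term near the obstacle.

$\bullet$ The Morawetz integral truncated at radius $R$ is controlled by
$|I|/R$ and the local $L^2$ norm at radius $R$ \emph{at any one time} of $I$
(Proposition \ref{prop:morawetz}). Applying these two bounds to the intervals
containing one short interval gives a lower bound for the mass at every scale
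in a long range, all at the same time. Hardy's inequality limits the length of
that range.

Several ingredients are borrowed. The reduction to a half-line is classical;
it underlies the eigenfunction formula in \cite{LSZ} and is used for the wave
equation outside a ball in \cite{X}. The comparison with two free waves on the
two halves of an unexceptional interval is Tao's \cite{T}. The spatial
truncation of the Lin--Strauss Morawetz inequality \cite{LS} and the local
conservation of mass come from \cite{B,G}, and their versions on $\Omega$ from
\cite{LSZ}. That finite energy forbids mass concentration at too many scales
at once is the last step of Bourgain's proof; see also the later accounts
\cite{T,KVZ09}. To our knowledge, what is new is the direct lower bound in the
second step, and the use of the Morawetz inequality in the third step to
\emph{produce} mass at every scale. In \cite{B,T,LSZ} the mass is found first,
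and suitable scales must then be selected by a recursive construction.

Section \ref{sec:basic} contains the reduction to the line and the estimates
for the nonlinearity. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}.

\section{Basic estimates}\label{sec:basic}

\subsection{Notation}
The variable on the line is $y$, and throughout
\[
r=1+|y|.
\]
We abbreviate $\|\cdot\|_{L^p(\R)}$ to $\|\cdot\|_p$. Until the convention
following Theorem \ref{thm:spacetime}, $X\lsm Y$ means $X\le CY$ with $C$
absolute.

Let $\HH$ be the Hilbert space of odd, locally absolutely continuous functions
$f:\R\to\C$ with $\|f\|_\HH=\|f'\|_2<\infty$. Since $f(y)=\int_0^yf'$, the
Cauchy--Schwarz inequality and Hardy's inequality \cite[Theorem 327]{HLP} give
\begin{equation}\label{hardy}
|f(y)|\le|y|^{\frac12}\|f\|_\HH,\qquad
\|f/y\|_p\le\tfrac p{p-1}\|f'\|_p\quad(1<p<\infty).
\end{equation}
In particular, $\HH$-valued integrals can be evaluated pointwise. For a time
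interval $I$ we put
\[
\|v\|_{S(I)}=\|v/r\|_{L^6(I\times\R)}.
\]
If $v$ takes values in $\HH$, then \eqref{hardy} implies
\begin{equation}\label{S-hardy}
\|v\|_{S(I)}\lsm\|v_y\|_{L^6(I\times\R)}.
\end{equation}

\subsection{Reduction to the line and Strichartz estimates}
To a radial function $\varphi=\varphi(|x|)$ on $\Omega$ associate the odd
function $T\varphi(y)=\operatorname{sgn}(y)\,r\varphi(r)$. For radial
$\varphi\in C_c^\infty(\Omega)$, polar coordinates and the identity
$|(r\varphi)'|^2=r^2|\varphi'|^2+(r|\varphi|^2)'$ give
\[
\|\varphi\|_{L^2(\Omega)}^2=2\pi\|T\varphi\|_2^2,\qquad
\|\nabla\varphi\|_{L^2(\Omega)}^2=2\pi\|T\varphi\|_\HH^2.
\]
These $T\varphi$ are exactly the odd functions in
$C_c^\infty(\R\setminus\{0\})$, which are dense both in $\HH$ and in the odd
part of $H^1(\R)$. Thus $T$ identifies radial $\dot H^1_0(\Omega)$ with $\HH$,
and the quadratic form of $-\Delta_D$ on radial functions with that of
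$-\partial_y^2$ on odd functions. It therefore conjugates $e^{it\Delta_D}$ to
\[
U(t)=e^{it\partial_y^2},
\]
which acts on $\HH$ as a strongly continuous unitary group through
$(U(t)f)'=U(t)f'$. For $v=Tu$, problem \eqref{nls} becomes
\begin{equation}\label{line}
iv_t+v_{yy}=G(v),\qquad G(v)=r^{-4}|v|^4v.
\end{equation}

We quote the following estimate from \cite{S} and \cite[Theorem 2.3.3]{C}.

\begin{lem}[Strichartz estimate on the line]\label{lem:str}
Let $I$ be an interval, $t_0\in I$, $f\in L^2(\R)$ and
$h\in L^{6/5}(I\times\R)$. Then
$w(t)=U(t-t_0)f-i\int_{t_0}^tU(t-s)h(s)\,ds$ obeys
\[
\|w\|_{L^\infty_tL^2_y(I\times\R)}+\|w\|_{L^6(I\times\R)}
\lsm\|f\|_2+\|h\|_{L^{6/5}(I\times\R)}.
\]
\end{lem}

\subsection{The nonlinearity and its local decay}

\begin{lem}\label{lem:G}
For $f,g\in\HH$ we have
\begin{gather}
\|r^{\frac32}G(f)\|_\infty+\|r^2G(f)'\|_2\lsm\|f\|_\HH^5,\label{G1}\\
\|G(f)-G(g)\|_{H^1(\R)}\lsm(\|f\|_\HH+\|g\|_\HH)^4\|f-g\|_\HH,\label{G2}\\
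\|G(f)'\|_{6/5}\lsm\|f/r\|_6^4\,\|f'\|_6.\label{G3}
\end{gather}
\end{lem}

\begin{proof}
Let $\Pi=r^{-4}f_1\cdots f_5$ with $\|f_j\|_\HH\le1$. As $|f_j|\le r^{1/2}$,
\[
|\Pi|\le r^{-\frac32},\qquad r^2|\Pi'|\lsm\sum_j\bigl(|f_j'|+|f_j|/r\bigr),
\]
and the sum is bounded in $L^2$ by \eqref{hardy}. Multilinearity now gives
\eqref{G1} and \eqref{G2}. For \eqref{G3}, apply H\"older's inequality and
\eqref{hardy} to $|G(f)'|\le5|f/r|^4(|f'|+|f|/r)$.
\end{proof}

Near the origin, the free evolution of $G(f)$ decays at an integrable rate.

\begin{lem}[Local decay]\label{lem:decay}
If $f\in\HH$, $t\ne0$ and $y^2\le|t|$, then
\[
\bigl|[U(t)G(f)](y)\bigr|\lsm|y|\,|t|^{-\frac54}\|f\|_\HH^5.
\]
\end{lem}

\begin{proof}
The function $h=G(f)'$ is even. By \eqref{G1} it is integrable, and
$\int h=0$ because $G(f)$ vanishes at infinity. The explicit kernel of $U(t)$
therefore gives
\[
[U(t)h](y)=\frac{e^{iy^2/4t}}{(4\pi it)^{1/2}}
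\int_\R\Bigl(e^{iz^2/4t}\cos\frac{yz}{2t}-1\Bigr)h(z)\,dz.
\]
The factor in parentheses is bounded in modulus by $2$, and also by
$\frac{z^2}{4|t|}+\frac{y^2z^2}{8t^2}\le\frac{z^2}{|t|}$. By Cauchy--Schwarz
and \eqref{G1},
\[
\bigl|[U(t)h](y)\bigr|
\lsm|t|^{-\frac12}\bigl\|\min(z^{-2},|t|^{-1})\bigr\|_{L^2_z}\|z^2h\|_{L^2_z}
\lsm|t|^{-\frac12-\frac34}\|f\|_\HH^5.
\]
Integrate this bound from $0$ to $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the notion of solution from \cite{LSZ}, written in terms of $v$.

\begin{defn}[Solution]\label{def:sol}
A \emph{solution} of \eqref{line} on an interval $I$ is a function
$v\in C(I;\HH)$ such that
\begin{equation}\label{duhamel}
v(t)=U(t-t_0)v(t_0)-i\int_{t_0}^tU(t-s)G(v(s))\,ds\qquad(t_0,t\in I).
\end{equation}
A \emph{solution} of \eqref{nls} is a radial $u\in C(I;\dot H^1_0(\Omega))$
with $u(0)=u_0$ which satisfies the Duhamel formula for $e^{it\Delta_D}$;
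equivalently, $v=Tu$ satisfies \eqref{duhamel}.
\end{defn}

One regularization will justify all of our differential identities. Let
$\rho_\eps$ be an even, compactly supported, smooth approximate identity in
$y$. Given a solution $v$, set $v^\eps=\rho_\eps*v$ and
$g^\eps=\rho_\eps*G(v)$. Both are odd and smooth in $y$. Convolution commutes
with $U(t)$, so $v^\eps\in C^1_t\HH$ and
\begin{equation}\label{reg}
iv^\eps_t+v^\eps_{yy}=g^\eps,
\end{equation}
with $v^\eps_t,v^\eps_y\in C_tH^k(\R)$ for every $k$. As $\eps\to0$, we have
$v^\eps\to v$ in $\HH$, and by \eqref{G2} both $g^\eps$ and $G(v^\eps)$ tend to
$G(v)$ in $H^1(\R)$. These limits are uniform on compact time intervals.

\begin{thm}[Global well-posedness]\label{thm:gwp}
Each $v_0\in\HH$ is the initial value of a unique solution
$v\in C(\R;\HH)$ of \eqref{line}. This solution conserves
\[
E(v)=\int_\R\Bigl(\frac12|v_y|^2+\frac16r^{-4}|v|^6\Bigr)dy.
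\]
\end{thm}

\begin{proof}
By \eqref{G2}, the map $G:\HH\to\HH$ is Lipschitz on bounded sets. The
contraction principle gives uniqueness, continuous dependence, and existence
for a time depending only on $\|v_0\|_\HH$. The energy is finite, since
\eqref{hardy} gives
\begin{equation}\label{potential}
\int_\R r^{-4}|v|^6\,dy\le\|v\|_\HH^4\|v/r\|_2^2\le4\|v\|_\HH^6.
\end{equation}
From \eqref{reg},
\[
\frac d{dt}E(v^\eps)
=\Re\int_\R\bigl(G(v^\eps)-v^\eps_{yy}\bigr)\overline{v^\eps_t}\,dy
=\Re\int_\R\bigl(G(v^\eps)-g^\eps\bigr)\overline{v^\eps_t}\,dy.
\]
Locally uniformly in time, $G(v^\eps)-g^\eps\to0$ in $H^1$ while $v^\eps_t$
stays bounded in $H^{-1}$. Hence $E(v)$ is constant. This bounds
$\|v(t)\|_\HH$, so the solution is global.
\end{proof}

Fix the solution $v$ with $v(0)=Tu_0$. By Theorem \ref{thm:gwp} and
\eqref{potential},
\begin{equation}\label{K}
K:=1+\sup_t\|v(t)\|_\HH\lsm(1+\|u_0\|_{\dot H^1_0(\Omega)})^3.
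\end{equation}
The remaining assertions of Theorem \ref{thm:main} will be deduced at the end
of this section from the following bound.

\begin{thm}\label{thm:spacetime}
There is an absolute constant $C$ such that
\[
\|v\|_{S([t_-,t_+])}\le\exp(CK^C)
\]
for every compact interval $[t_-,t_+]$.
\end{thm}

\textbf{Convention}. From now on $X\lsm Y$ means $X\le CK^CY$ with $C$
absolute. We use a single small parameter $\eta=(C_0K^{C_0})^{-1}$, where $C_0$
is a sufficiently large absolute constant. Implicit constants do not depend on
$\eta$. The letters $I$ and $J$ denote compact time intervals.

\begin{lem}\label{lem:small}
The norm $\|v\|_{S(I)}$ is finite for every $I$. If $\|v\|_{S(I)}\le2\eta$,
then
\[
\|\partial_yG(v)\|_{L^{6/5}(I\times\R)}\lsm\|v\|_{S(I)}^4.
\]
\end{lem}

\begin{proof}
By \eqref{G1}, $\partial_yG(v(t))$ is bounded in $L^1\cap L^2$, so
$\partial_yG(v)\in L^{6/5}(I\times\R)$. Differentiating \eqref{duhamel} in $y$
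and applying Lemma \ref{lem:str}, we get $v_y\in L^6(I\times\R)$. With
\eqref{S-hardy} this proves the first claim. Using also \eqref{G3} and
H\"older's inequality in time,
\[
\|v_y\|_{L^6(I\times\R)}
\lsm1+\|\partial_yG(v)\|_{L^{6/5}(I\times\R)}
\lsm1+\|v\|_{S(I)}^4\|v_y\|_{L^6(I\times\R)}.
\]
If $\|v\|_{S(I)}\le2\eta$ the last term can be absorbed, so
$\|v_y\|_{L^6(I\times\R)}\lsm1$. Now use \eqref{G3} again.
\end{proof}

Fix $[t_-,t_+]$. Following \cite{T}, introduce the free waves
$w_\pm(t)=U(t-t_\pm)v(t_\pm)$, and call $I\subset[t_-,t_+]$
\emph{unexceptional} if
\[
\|w_-\|_{S(I)}\le\eta^2\quad\text{and}\quad\|w_+\|_{S(I)}\le\eta^2.
\]
This places no restriction on the size of $v$, and it passes to subintervals.
For $R>0$ define the truncated Morawetz integral
\[
Z(I,R)=\int_I\int_\R\min(|y|,R)\,|v/r|^6\,dy\,dt.
\]
It is additive in $I$ and nondecreasing in $R$. We first bound it from below.

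\begin{lem}[Lower bound on unexceptional intervals]\label{lem:lower}
If $I$ is unexceptional and $\|v\|_{S(I)}\ge\eta$, then
\[
Z(I,|I|^{\frac12})\ge\eta^{19}|I|^{\frac12}.
\]
\end{lem}

\begin{proof}
We can cut $I$ into finitely many intervals $I_j$ with
$\eta\le\|v\|_{S(I_j)}\le2\eta$. Since
$Z(I,|I|^{1/2})\ge\sum Z(I_j,|I_j|^{1/2})$ and
$\sum|I_j|^{1/2}\ge|I|^{1/2}$, it suffices to treat the case
$\eta\le\|v\|_{S(I)}\le2\eta$.

Write $I=[a,b]$ and $\ell=|I|^{1/2}$. One half $I'$ of $I$ satisfies
$\|v\|_{S(I')}\ge\eta/2$. We assume it is the right half; for the left half,
replace $a,t_-,w_-$ below by $b,t_+,w_+$. We claim that $v/r$ is small on
\[
Q=I'\times[-\eta^{12}\ell,\eta^{12}\ell].
\]
By \eqref{duhamel}, $v=w_--iv_1-iv_2$, where
\[
v_1(t)=\int_a^tU(t-s)G(v(s))\,ds,\qquad
v_2(t)=\int_{t_-}^aU(t-s)G(v(s))\,ds.
\]
We have $\|w_-\|_{S(I)}\le\eta^2$ by hypothesis, and
$\|v_1\|_{S(I)}\lsm\eta^4$ by \eqref{S-hardy} and Lemmas \ref{lem:str} and
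\ref{lem:small}. If $(t,y)\in Q$, then $|t-s|\ge\ell^2/2\ge y^2$ throughout
the integral defining $v_2$. Lemma \ref{lem:decay} thus gives
\[
\frac{|v_2(t,y)|}r\lsm\int_{\ell^2/2}^\infty\tau^{-\frac54}\,d\tau
\lsm\ell^{-\frac12}\qquad\text{on }Q.
\]
As $Q$ has area $\eta^{12}\ell^3$, it follows that
$\|v_2/r\|_{L^6(Q)}\lsm\eta^2$. Altogether $\|v/r\|_{L^6(Q)}\lsm\eta^2$, so
this norm is at most $\eta/4$.

Consequently $v/r$ has $L^6$ norm at least $\eta/4$ on
$(I'\times\R)\setminus Q$. On that set $\min(|y|,\ell)\ge\eta^{12}\ell$,
whence $Z(I,\ell)\ge\eta^{12}\ell\,(\eta/4)^6\ge\eta^{19}\ell$.
\end{proof}

We turn to the upper bound. Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi_R(y)=\chi(y/R)$ and
\[
M_R(t)=\Bigl(\int_0^\infty\chi_R^2\,|v(t,y)|^2\,dy\Bigr)^{\frac12}.
\]

\begin{lem}[Local mass conservation]\label{lem:mass}
For all $R>0$ and $t,t_0\in\R$,
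\[
|M_R(t)-M_R(t_0)|\lsm|t-t_0|/R.
\]
\end{lem}

\begin{proof}
Equation \eqref{reg} gives
$\partial_t|v^\eps|^2=-2\partial_y\Im(\overline{v^\eps}v^\eps_y)
+2\Im(\overline{v^\eps}g^\eps)$. Integrate against $\chi_R^2$ over $y>0$ and
let $\eps\to0$. Since $v^\eps(t,0)=0$ and $\bar vG(v)$ is real,
\[
\Bigl|\frac d{dt}M_R^2\Bigr|
=4\Bigl|\int_0^\infty\chi_R\chi_R'\,\Im(\bar vv_y)\,dy\Bigr|
\lsm\frac{M_R}R.
\]
Thus $|M_R'|\lsm1/R$ wherever $M_R\neq0$, which proves the lemma.
\end{proof}

The next estimate is the usual truncated Morawetz inequality, except that we
keep the local mass on the right instead of bounding it by $R$.

\begin{prop}[Morawetz inequality]\label{prop:morawetz}
For every $I$, every $t_0\in I$ and every $R>0$,
\[
Z(I,R)\lsm M_R(t_0)+\frac{|I|}R.
\]
\end{prop}

\begin{proof}
Let $I=[a,b]$ and $P(t)=\int_0^\infty\chi_R\Im(\bar vv_y)\,dy$. By
Cauchy--Schwarz and Lemma \ref{lem:mass},
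\begin{equation}\label{P}
|P(t)|\lsm M_R(t)\lsm M_R(t_0)+|I|/R\qquad(t\in I).
\end{equation}
The momentum identity for \eqref{reg} reads
\[
\partial_t\Im(\overline{v^\eps}v^\eps_y)
=\partial_y\Bigl(\frac12\partial_y^2|v^\eps|^2-2|v^\eps_y|^2\Bigr)
+\Re\bigl(\overline{g^\eps}v^\eps_y-\overline{v^\eps}g^\eps_y\bigr).
\]
Integrate it against $\chi_R$ over $I\times(0,\infty)$. Because
$v^\eps(t,0)=0$, the boundary $y=0$ contributes
$\int_I|v^\eps_y(t,0)|^2\,dt\ge0$. Discard this term and let $\eps\to0$.
With $q=|v|/r$ we have $G(v)=q^4v$, so the last term in the identity becomes
$-|v|^2\partial_y(q^4)=-\frac23r^2\partial_y(q^6)$. After integrating by parts
we obtain
\begin{align*}
P(b)-P(a)\ge{}&\frac43\int_I\int_0^\infty\chi_R\,rq^6\,dy\,dt\\
&+\int_I\int_0^\infty\Bigl(2\chi_R'|v_y|^2-\frac12\chi_R'''|v|^2
+\frac23\chi_R'\,r^2q^6\Bigr)dy\,dt.
\end{align*}
Here $|\chi_R'|\lsm R^{-1}$ and $|\chi_R'''|\lsm R^{-1}y^{-2}$, while
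\eqref{hardy} and \eqref{potential} give
\begin{equation}\label{densities}
\int_0^\infty\bigl(|v_y|^2+y^{-2}|v|^2+r^2q^6\bigr)\,dy\lsm1.
\end{equation}
The second double integral is therefore $\lsm|I|/R$ in absolute value, and
\eqref{P} yields
\[
\int_I\int_0^\infty\chi_R\,rq^6\,dy\,dt\lsm M_R(t_0)+|I|/R.
\]
Finally, $q$ is even and $\min(y,R)\le\chi_Rr+r^2/R$ for $y>0$. One more use
of \eqref{densities} completes the proof.
\end{proof}

It remains to compare the two bounds for $Z$.

\begin{proof}[Proof of Theorem \ref{thm:spacetime}]
By \eqref{S-hardy} and Lemma \ref{lem:str}, $\|w_\pm\|_{S(\R)}\lsm1$. Hence
$[t_-,t_+]$ is a union of $\lsm\eta^{-12}$ unexceptional intervals. Let $J$ be
one of them, and suppose that $\|v\|_{S(J)}^6\ge n\eta^6$ for an integer
$n\ge2$. It is enough to show that $\log n\lsm\eta^{-80}$.

Divide $J$ into $n$ intervals of equal length. One of them, $I_0$, satisfies
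$\|v\|_{S(I_0)}\ge\eta$. Fix $t_0\in I_0$. Whenever $\ell>0$ and
$|J|/n\le\ell^2\le|J|$, there is an interval $I$ of length $\ell^2$ with
$I_0\subset I\subset J$. It is unexceptional, and $\|v\|_{S(I)}\ge\eta$. Lemma
\ref{lem:lower} and Proposition \ref{prop:morawetz}, with $R=\eta^{-20}\ell$,
give
\[
\eta^{19}\ell\le Z(I,\ell)\le Z(I,R)\lsm M_R(t_0)+\eta^{20}\ell.
\]
Since $\eta$ is small, this forces
\[
M_R(t_0)\ge\eta^{20}\ell=\eta^{40}R.
\]
As $\ell$ varies, $t_0$ stays fixed and $R$ runs over an interval whose
endpoints have ratio $\sqrt n$. By Fubini's theorem and \eqref{hardy},
\begin{align*}
\frac{\eta^{80}}2\log n
\le\int_0^\infty M_R(t_0)^2\,\frac{dR}{R^3}
&\le\int_0^\infty|v(t_0,y)|^2\int_{y/2}^\infty\frac{dR}{R^3}\,dy\\
&=2\int_0^\infty\frac{|v(t_0,y)|^2}{y^2}\,dy\lsm1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are contained in Theorem \ref{thm:gwp}. Letting
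$t_\pm\to\pm\infty$ in Theorem \ref{thm:spacetime} gives
$\|v\|_{S(\R)}\le\exp(CK^C)$. Since $|v|^2\le K^2r$,
\[
\int_\R\int_\Omega|u|^{10}\,dx\,dt
=2\pi\int_\R\int_\R r^{-8}|v|^{10}\,dy\,dt\le2\pi K^4\|v\|_{S(\R)}^6.
\]
Together with \eqref{K}, this proves \eqref{main-bound}.

If $t_1<t_2$ both tend to $+\infty$, or both to $-\infty$, then
$\|v\|_{S([t_1,t_2])}\to0$. By \eqref{duhamel} and Lemmas \ref{lem:str} and
\ref{lem:small},
\[
\|U(-t_2)v(t_2)-U(-t_1)v(t_1)\|_\HH
\lsm\|\partial_yG(v)\|_{L^{6/5}([t_1,t_2]\times\R)}\to0.
\]
Thus $U(-t)v(t)$ converges in $\HH$ to limits $v_\pm$ as $t\to\pm\infty$, and
$u_\pm=T^{-1}v_\pm$ are the required scattering states. They are unique
because $e^{it\Delta_D}$ is an isometry of $\dot H^1_0(\Omega)$.
\end{proof}

\end{document}
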